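\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Positive solutions below the spectrum]{Generic finiteness and uniqueness of positive solutions below the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a doubling Dirichlet space with Gaussian heat kernel bounds, a generic bounded potential admits only finitely many linearly independent positive solutions at each energy. In $\R^d$, $d\ge2$, generic almost periodic or decaying potentials admit exactly one at each energy below the spectrum, and the critical rate of decay is $(\log|x|)^{-2}$.
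\end{abstract}
\subjclass[2020]{35B09, 35J10, 31C25, 31C35}
\maketitle

\section*{Introduction}

On a noncompact space, the equation $Hu=Eu$ has a positive solution exactly when $E\le\inf\sigma(H)$. This is the Allegretto--Piepenbrink theorem. Lenz, Stollmann and Veseli\'c \cite{LSV} proved it for measure perturbations of strongly local Dirichlet forms, assuming a Harnack principle and local compactness. The theorem provides one solution. How many there are is the basic question of Martin theory, cf.\ \cite{Pinchover,Pinsky}.

For $E<\inf\sigma(H)$ the standard examples all give the same answer. The positive solutions of $\Delta u=\kappa^2u$ in $\R^d$ are the superpositions of the functions $e^{\kappa\omega\cdot x}$, $|\omega|=1$ \cite{CL}. There is again a sphere of minimal solutions for periodic operators \cite{Agmon,MT,Pinsky}. This structure survives small and semismall perturbations, such as short range potentials \cite{Ancona97,Murata86,Murata97}. Potentials with finitely many minimal solutions are known from special constructions, notably in work on the Picard principle \cite{HN,Murata86,NT}. There are also general dimension bounds when the solutions grow polynomially \cite{MSW}. Below the spectrum, however, solutions grow exponentially. For almost periodic operators at the bottom of the spectrum, see \cite{Rossi}.

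We show that the classical picture is exceptional, in three ways.

First, \emph{finite dimension is generic}. On every doubling Dirichlet space with the usual local regularity, each bounded potential can be changed by at most $\eps$ so that, at all energies of a given compact interval below the spectrum, the cone of positive solutions has dimension at most $C\eps^{-Q}$. Here $Q$ is the doubling exponent. The bound survives all further perturbations of size $c\eps$. Hence a Baire generic bounded potential has a finite dimensional cone at every energy. This is proved in Section 3, after the preparations in Section 1 and the main argument in Section 2.

Second, in $\R^d$ with $d\ge2$, \emph{uniqueness is generic}. Generic almost periodic, limit periodic and quasi-periodic potentials have exactly one positive solution, up to a factor, at every energy below the spectrum. So do generic decaying perturbations of a constant, periodic or ergodic random potential. In particular, Agmon's description of the periodic case does not extend to almost periodic operators. This is the subject of Section 4.

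Third, Section 5 identifies the \emph{critical decay}. For potentials $0\le V(x)\le v(|x|)$, an exponential solution survives in every direction if $\int^\infty\sqrt{v(r)}\,dr/r<\infty$. If the integral diverges (and $v$ obeys a mild lower bound), all of them can collapse into a single solution.

Several ideas come from elsewhere. Raising a potential off a chosen set of minimizers goes back to Ma\~n\'e \cite{Mane}, and generic finiteness theorems for minimizing measures on compact spaces are in \cite{BC,Contreras}. Coarse graining a Schr\"odinger semigroup into a metric is familiar from \cite{Sznitman}. Highways that capture geodesics are used in first passage percolation \cite{AB}. Counting solutions by disjointly supported subsolutions is the method of massive sets \cite{Grigoryan}. What we add is a way to force the subsolutions attached to all minimal solutions through a bounded number of tubes of fixed width.

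\section{Basics and notation concerning Dirichlet spaces and heat kernels}

\subsection*{Dirichlet forms and positive solutions}
We use the terminology of \cite[Sections 1, 2]{LSV}, with real functions. Let $(\mathcal E,\mathcal D)$ be a regular, strictly local Dirichlet form in $L^2(X,m)$, with generator $H_0$, energy measure $\Gamma$ and intrinsic metric $\rho$. We assume that $X$ is noncompact and that the closed balls $B(x,r)$ are compact. Then $\rho$ is geodesic \cite{Stollmann}. Fix $o\in X$ and put $|x|=\rho(o,x)$ and $\mu(x)=m(B(x,1))$.

Let $H=H_0+\nu$, where the Radon measure $\nu$ charges no set of capacity zero and $\nu_-$ has form bound less than one. For $V\in L^\infty(X)$ put $\lambda(V)=\inf\sigma(H+V)$. Let $\cC(V,E)$ be the cone of nonnegative weak solutions of $(H+V)u=Eu$ in $X$. The dimension of a cone is that of its linear span.

\subsection*{Standing assumptions}
There are $A_0,Q\ge1$ such that the following hold. Examples are given in Section 6.
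\begin{itemize}
\item[(D)] $m(B(x,r))\le A_0(r/s)^Q\,m(B(x,s))$ for $0<s\le r$.
\item[(G)] $e^{-tH}$ has a jointly continuous kernel $k_t$, and for all $t>0$
\[
A_0^{-1}e^{-A_0t-A_0\rho(x,y)^2/t}\le m(B(x,\sqrt t))\,k_t(x,y)\le A_0e^{A_0t-\rho(x,y)^2/(A_0t)}.
\]
\item[(H)] For all $V\in L^\infty(X)$ and $E\in\R$ there is $C$ such that
$\operatorname{ess\,sup}_{B(x,1)}u\le C\operatorname{ess\,inf}_{B(x,1)}u$ for all $u\in\cC(V,E)$ and $x\in X$.
\end{itemize}
By (D), $\mu(y)\le C(1+\rho(x,y))^Q\mu(x)$, and a ball of radius $r$ contains at most $C(r/s)^Q$ points with mutual distances at least $s$, if $s\le r$. Moreover, for $Z(r)=C(1+r)^{2Q+1}$ with $C\ge1$ large,
\begin{equation}\label{Z}
\int_X\frac{dm(y)}{\mu(y)Z(\rho(x,y))}\le\frac12\qquad(x\in X).
\end{equation}

\subsection*{Bounded perturbations}
For bounded $U$, the Dyson--Phillips series defines the kernel $k^U_t$ of $e^{-t(H+U)}$ at every point. It is symmetric, is nonincreasing in $U$, and satisfies $k_t^{U+s}=e^{-st}k^U_t$ for constants $s$. Put
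\[
S^U_tf(x)=\int k^U_t(x,y)f(y)\,dm(y),\qquad g^U_t(x,y)=k^U_t(x,y)\mu(y).
\]
Let $\cI(U)$ be the cone of Borel functions $u:X\to[0,\infty)$ with $S^U_tu=u$ everywhere, for all $t>0$. Fix $M\ge1$ and $\gamma\in(0,1]$, and set
\[
\cU=\{U:\ \|U\|_\infty\le M,\ \lambda(U)\ge\gamma\}.
\]
Unless stated otherwise, constants depend only on $A_0,Q,M,\gamma$.

\begin{lemma}\label{kernel}
Let $\|U\|_\infty,\|U'\|_\infty\le M+1$ and $T\ge2$, and write $\rho=\rho(x,y)$.
\begin{itemize}
\item[(a)] $g^U_T(x,y)\le e^{CT-c\rho^2/T}$.
\item[(b)] If $U\in\cU$, then $g^U_T(x,y)\le C(1+\rho)^Qe^{-\gamma T}$.
\item[(c)] If $U\le U'$ on $B(x,r)$ and $\rho\le r/2$, then
$g^{U'}_T(x,y)\le g^U_T(x,y)+e^{CT-cr^2/T}$.
\item[(d)] There is $\Lambda\ge1$ such that every nonzero $u\in\cI(U)$ is strictly positive and
\[
|\log u(x)-\log u(y)|\le\Lambda(1+\rho),\qquad u(x)\ge c\,g^U_T(x,y)u(y).
\]
\end{itemize}
\end{lemma}

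\begin{proof}
Part (a) follows from (G) and (D). For (b), the semigroup property gives
$k^U_T(x,y)\le e^{-\gamma(T-2)}(k^U_2(x,x)k^U_2(y,y))^{1/2}$.

For (c) we use Duhamel's formula
\[
k^{U'}_T(x,y)-k^U_T(x,y)=\int_0^T\!\!\int k^{U'}_s(x,z)(U-U')(z)k^U_{T-s}(z,y)\,dm(z)\,ds.
\]
Only points $z\notin B(x,r)$ contribute positively, and these have distance at least $r/2$ from both $x$ and $y$. The kernel with the larger time is then at most $e^{CT-cr^2/T}/\mu(y)$. The other kernel has integral at most $e^{CT}$.

For (d) let $t_0=2A_0^2$. By (G) and (D),
\[
k^U_1(z,y)\le Ck^U_{t_0}(z,y')\qquad\text{if }\rho(y,y')\le1.
\]
Integrating against $u(z)$ gives $u(y)\le Cu(y')$, and we iterate this along a geodesic. Integrating against $k^U_{T-1}(x,z)$ gives $k^U_T(x,y)\le Ck^U_{T-1+t_0}(x,y')$. Hence
\[
u(x)\ge\int_{B(y,1)}k^U_{T-1+t_0}(x,y')u(y')\,dm(y')\ge c\,g^U_T(x,y)u(y).\qedhere
\]
\end{proof}

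\subsection*{Invariant functions}
The next lemma allows us to work with $\cI$ in place of $\cC$.

\begin{lemma}\label{invariant}
Every $u\in\cC(V,E)$ agrees a.e.\ with an element of $\cI(V-E)$.
\end{lemma}

\begin{proof}
Put $U=V-E$. By (H), $u$ grows at most exponentially, so $e^{-a|\cdot|}u\in L^2$ for some $a>0$. Take $s$ so large that $H+U+s\ge a^2+1$ and that $R_s=(H+U+s)^{-1}$ is bounded on $L^\infty$. With $B_n=B(o,n)$, the function $z=u-sR_s(1_{B_n}u)$ is a locally bounded weak solution of
\[
(H+U+s)z=s1_{X\setminus B_n}u.
\]
Let $\eta=(e^{-a|\cdot|}-1/j)^+$ and test with $\eta^2z$, which is allowed by \cite[Remark 2.2(4)]{LSV}. The Leibniz rule gives
\[
(a^2+1)\|\eta z\|^2\le\int z^2\,d\Gamma(\eta)+s\int_{X\setminus B_n}\eta^2uz\,dm.
\]
As $d\Gamma(\eta)\le a^2e^{-2a|\cdot|}dm$, letting $j\to\infty$ yields
$\|e^{-a|\cdot|}z\|\le s\|1_{X\setminus B_n}e^{-a|\cdot|}u\|$. The right side tends to $0$ as $n\to\infty$. Thus $u=s\int_0^\infty e^{-st}S^U_tu\,dt$ a.e., for all large $s$.

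For bounded $f$ of compact support, $t\mapsto\int fS^U_tu\,dm$ is continuous and of exponential order, by (G). Uniqueness of the Laplace transform gives $S^U_tu=u$ a.e.\ for each $t$. So $S^U_1u\in\cI(U)$ is the required version.
\end{proof}

\begin{lemma}\label{separate}
Let $J\le\dim\cI(U)$ be a positive integer and let $r>0$. There are $u_1,\dots,u_J\in\cI(U)$ with $u_a(o)=1$, and nonzero Borel functions $w_a$ with $0\le w_a\le u_a$ and $w_a\le S^U_tw_a$ for all $t$, such that the sets $\{w_a>0\}$ have mutual distances greater than $r$.
\end{lemma}

\begin{proof}
For large $p$, the convex set $\{u\in\cI(U):u(o)=1\}$ is bounded in $L^2(e^{-p|\cdot|}m)$ by Lemma \ref{kernel}(d). It is closed there, since the maps $u\mapsto S^U_tu(x)$ are continuous functionals. So it is weakly compact. By the Krein--Milman theorem it has $J$ distinct extreme points $u_1,\dots,u_J$.

For $a\ne b$, the functions $S^U_t(u_a\wedge u_b)$ decrease, as $t\to\infty$, to an element of $\cI(U)$ lying below $u_a$ and $u_b$. By extremality it is a multiple of both, hence zero. For $A\ge1$ put
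\[
w_a=\Big(u_a-A\sum_{b\ne a}u_b\Big)^+.
\]
Then $w_a\le S^U_tw_a$. If $w_a$ vanished identically, we would have $u_a\le A\sum_{b\neq a}u_a\wedge u_b$, and applying $S^U_t$ with $t\to\infty$ would give $u_a=0$.

Finally, if $w_a(x)>0$ and $w_b(y)>0$ with $a\neq b$, then $u_a(x)u_b(y)>A^2u_b(x)u_a(y)$. So $\log A\le\Lambda(1+\rho(x,y))$, and it suffices to take $A$ large.
\end{proof}

\section{Ascending chains and funnels}

We now discretize time with a large step $T$. Changing the potential by $\eps$ changes $\log g_T$ by $\eps T$, whereas replacing an integral by its largest term costs only $O(\log T)$.

With $C,c$ from Lemma \ref{kernel}, choose $K\ge2$ such that
\begin{equation}\label{long}
e^{CT-c\rho^2/T}Z(\rho)\le e^{-5\Lambda\rho}\qquad(T\ge2,\ \rho>KT).
\end{equation}
Put $L=2\Lambda K$ and choose $K'\ge2K$ with $C-cK'^2\le-(L+3)$. For $r=K'T$, the error in Lemma \ref{kernel}(c) is then at most $e^{-(L+3)T}$.

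Fix a background potential $U\in\cU$. A \emph{chain} is a sequence of points whose consecutive distances are at most $KT$. The \emph{cost} of a step is
\[
\ell(x,y)=\min\{-\log g^U_T(x,y),\,LT\}.
\]
For large $T$, Lemma \ref{kernel}(b) gives $\gamma T/2\le\ell\le LT$. The cost of a chain is the sum of the costs of its steps. Let $D(x,y)$ be the infimum of the costs of chains from $x$ to $y$, and put $F=D(o,\cdot)$. Then $D$ satisfies the triangle inequality, and
\begin{equation}\label{D}
\frac{\gamma}{2K}\rho(x,y)\le D(x,y)\le2\Lambda\rho(x,y)+LT.
\end{equation}
One step changes $F$ by at most $LT$.

\begin{lemma}\label{chains}
Let $\delta\in(0,1)$. If $T$ is large, depending only on $\delta,A_0,Q,M,\gamma$, the following holds for all $U'\in\cU$ and all nonzero $u\in\cI(U')$.
\begin{itemize}
\item[(a)] If $\rho(x,y)\le KT$ and $U'\le U+\delta$ on $B(x,K'T)$, then
\[\log u(y)-\log u(x)\le\ell(x,y)+2\delta T.\]
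\item[(b)] Let $0\le w\le u$, $w\le S^{U'}_Tw$ and $w(x_0)>0$. There are an infinite chain $(x_n)_{n\ge0}$ and numbers $\phi_n\le\log u(x_n)$ with $\phi_{n+1}-\phi_n\ge\gamma T/2$, such that each $n$ is of one of the following types:
\begin{itemize}
\item[(i)] $\phi_{n+1}-\phi_n\ge(L+1)T$;
\item[(ii)] $w(x_n)>0$, and $\phi_{n+1}-\phi_n\ge\ell(x_n,x_{n+1})+(s-\delta)T$ for every $s\in[-1,1]$ with $U'\ge U+s$ on $B(x_n,K'T)$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\ell(x,y)=LT$, use $\Lambda(1+KT)\le LT$. Otherwise $g^U_T(x,y)\ge e^{-LT}$, and Lemma \ref{kernel}(c) gives $g^{U'}_T(x,y)\ge\frac12e^{-\delta T}g^U_T(x,y)$. Now apply Lemma \ref{kernel}(d).

(b) We build the chain in pieces. Each piece starts at a point $x$ with $w(x)>0$ and value $\phi=\log w(x)$. By \eqref{Z} and $w\le S^{U'}_Tw$, there is $y$ with
\begin{equation}\label{ascent}
g^{U'}_T(x,y)Z(\rho)\,w(y)\ge w(x),\qquad\rho=\rho(x,y).
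\end{equation}
The piece ends at $y$, with value $\log w(y)$.

If $\rho\le KT$, the piece is a single step. Since $\log Z(KT)=o(T)$, Lemma \ref{kernel}(b) shows that the increment is at least $\gamma T/2$. For $s$ as in (ii), Lemma \ref{kernel}(c) gives
\[
g^{U'}_T(x,y)\le e^{-sT-\ell(x,y)}+e^{-(L+3)T}\le2e^{-sT-\ell(x,y)}.
\]
So the step is of type (ii).

If $\rho>KT$, divide a geodesic from $x$ to $y$ into $q=\lceil\rho/(KT)\rceil$ equal steps. By \eqref{ascent}, Lemma \ref{kernel}(a) and \eqref{long},
\[
\log w(y)-\log w(x)\ge5\Lambda\rho\ge q(L+1)T.
\]
Give the $j$-th new point the value $\log w(y)-(q-j)(L+1)T$. This is at most $\log u$ at that point, since $w\le u$ and $\log u$ changes by at most $LT$ per step. All $q$ steps are of type (i).
\end{proof}

Call a chain from $o$ to $z$ \emph{optimal} if its cost is at most $F(z)+1$. By the triangle inequality, initial segments of optimal chains are optimal.

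\begin{definition}
Given $\delta$ and $T$, an \emph{$N$-funnel of size $R$} for $U$ is a finite set $\Sigma\ni o$, together with a number $R'\ge R$, such that:
\begin{itemize}
\item[(F1)] each $z\in\Sigma$ can be reached from $o$ by a chain in $\Sigma$ of cost at most $(1+\delta)F(z)+1$;
\item[(F2)] $\dist(x,\Sigma)\le\delta R'$ whenever $R'\le F(x)\le R'+LT$;
\item[(F3)] $\Sigma\cap\{F\le2R\}$ is contained in the union of $N$ optimal chains.
\end{itemize}
\end{definition}

Given a funnel, choose $R^+$ such that $B(o,R^+)$ contains the $K'T$-neighbourhood of $\Sigma\cup\{F\le R'+LT\}$. For $\eps\in(0,1]$ define
\[
W_\Sigma=\eps\min\Big\{1,\Big(\frac{\dist(\cdot,\Sigma)}{K'T}-1\Big)^+\Big\}.
\]

\begin{proposition}\label{main}
There is $c_*\in(0,\gamma)$ with the following property. Let $\eps\in(0,1]$ and $\delta=c_*\eps$, let $T$ be as in Lemma \ref{chains}, and let $U,U'\in\cU$. Suppose there are $N$-funnels $\Sigma_j$ for $U$ of sizes $R_j\to\infty$, and radii $r_j=o(R_j)$, such that
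\[
|U'-U-W_{\Sigma_j}|\le\delta\qquad\text{on }\{r_j\le|x|\le R_j^+\}.
\]
Then $\dim\cI(U')\le4N/3$.
\end{proposition}

\begin{proof}
Let $J\le\dim\cI(U')$. Take $u_a,w_a$ from Lemma \ref{separate}, with a separation distance that is independent of $j$ and will be specified in Step 4. For each $a$ take a chain from Lemma \ref{chains}(b). In Steps 1--3 we consider one of these chains and drop the indices $a$ and $j$. The symbols $O(1)$ and $o(R)$ refer to $j\to\infty$, with $T$ and the chain fixed. Constants $C$ do not depend on $\eps$, $\delta$ or $T$.

\emph{Step 1: a lower bound.} We have $\phi_0+n\gamma T/2\le\phi_n\le\Lambda(1+|x_n|)$. With \eqref{D} this gives
\begin{equation}\label{time}
nT\le C|x_n|+O(1)\le C'F(x_n)+O(1).
\end{equation}
So there is a first index $n^*$ with $F(x_{n^*})\ge R'$, and only $o(R)$ indices $k$ have $|x_k|\le r+K'T$.

Call $k$ \emph{good} if it is of type (ii) and $\dist(x_k,\Sigma)\le3K'T$. Otherwise call it \emph{bad}. Let $b(n)$ be the number of bad $k<n$. If $k<n^*$ and $|x_k|>r+K'T$, then
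\[
\phi_{k+1}-\phi_k\ge\ell(x_k,x_{k+1})-2\delta T+\eps T\,1_{\{k\text{ bad}\}}.
\]
For type (i) this is clear. For type (ii) take $s=-\delta$ if $k$ is good. Take $s=\eps-\delta$ if $k$ is bad, since then $W_\Sigma=\eps$ on $B(x_k,K'T)$. Summing and using \eqref{time}, we get for $n\le n^*$
\begin{equation}\label{lower}
\log u(x_n)\ge(1-C\delta)F(x_n)+\eps Tb(n)-o(R).
\end{equation}

\emph{Step 2: an upper bound.} Let $z\in\Sigma$. The chain to $z$ from (F1) has at most $C(F(z)+1)/T$ steps. Up to and including the step that follows its last visit to $B(o,r+K'T)$, the function $\log u$ gains only $o(R)$, by Lemma \ref{kernel}(d). Lemma \ref{chains}(a) applies to all later steps, because $W_\Sigma$ vanishes within distance $K'T$ of $\Sigma$. Hence
\[
\log u(z)\le(1+C\delta)F(z)+o(R).
\]
Call $n\le n^*$ \emph{anchored} if $F(x_n)\ge R$ and $\dist(x_n,\Sigma)\le\delta F(x_n)$. For such $n$, Lemma \ref{kernel}(d) and \eqref{D} give the same bound with $x_n$ in place of $z$ and a larger $C$. Comparing with \eqref{lower}, we find $\eps Tb(n)\le C\delta F(x_n)+o(R)$. Choose $c_*\le1/(40CL)$. Then, for large $j$,
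\begin{equation}\label{bad}
b(n)\le\frac{F(x_n)}{20LT}\qquad\text{for all anchored }n.
\end{equation}

\emph{Step 3: descent through the funnel.} Consider the layers
\[
X_p=\{pLT\le F<(p+1)LT\},\qquad p=0,1,2,\dots
\]
Before time $n$, the chain visits every layer that lies between $F(x_0)$ and $F(x_n)$.

Let $n$ be anchored, with $t=F(x_n)\ge4R$. At least $t/(4LT)-2$ layers lie in $\{t/4\le F\le t/2\}$. By \eqref{bad}, one of them contains a point $x_k$ with $k<n$ good. This $k$ is anchored once $\delta R\ge3K'T$.

By (F2), $n^*$ is anchored. Iterating, we find an anchored $n$ with $R\le F(x_n)<4R$. For this $n$ we have $b(n)\le R/(5LT)$. So, for large $j$, at least three quarters of the layers contained in $\{F\le R\}$ contain a point $x_k$ with $k$ good.

\emph{Step 4: counting.} Fix $j$ so large that this holds for all $J$ chains. Then some layer $X_p\subset\{F\le R\}$ contains good points $y_a$ of at least $3J/4$ of the chains. Goodness implies $w_a(y_a)>0$, and it provides $z_a\in\Sigma$ within distance $3K'T$ of $y_a$. By \eqref{D}, $|F(z_a)-pLT|\le CT$. Hence $z_a$ lies on one of the $N$ optimal chains from (F3).

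If $z$ and $z'$ are the $i$-th and $i'$-th points of an optimal chain, with $i<i'$, then
\[
F(z')+1\ge F(z)+(i'-i)\gamma T/2.
\]
So if $z_a$ and $z_b$ lie on the same optimal chain, they are at most $C$ steps apart, and $\rho(y_a,y_b)\le C_1T$ with a constant $C_1$. We choose the separation distance to be $C_1T$, which excludes this for $a\ne b$. Therefore $3J/4\le N$.
\end{proof}

\section{Generic finiteness of the cone of positive solutions}

Here is our main result. Apart from boundedness, nothing is assumed about $V$.

\begin{theorem}\label{finite}
Assume {\rm(D), (G), (H)}. Let $V\in L^\infty(X)$ and let $I\subset(-\infty,\lambda(V))$ be a compact interval. There are $c,C>0$ such that for each $\eps\in(0,1]$ there is a Lipschitz function $W$ with $0\le W\le\eps$ and
\[
\dim\cC(V',E)\le C\eps^{-Q}\qquad\text{whenever }E\in I\text{ and }\|V'-V-W\|_\infty\le c\eps.
\]
\end{theorem}

\begin{proof}
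Take $M\ge\|V\|_\infty+\max_I|E|+2$ and $2\gamma\le\lambda(V)-\max I$. Let $\delta$ and $T$ be as in Proposition \ref{main}.

Every $U\in\cU$ has $N$-funnels of all large sizes $R$, with $N\le C\delta^{-Q}$. Indeed, the set $\{R\le F\le R+LT\}$ lies in $B(o,4KR/\gamma)$. By (D) it has a $\delta R$-dense subset with at most $C\delta^{-Q}$ points. Let $\Sigma$ be the union of optimal chains to these points, and put $R'=R$.

Choose a finite $\delta/3$-dense subset of $I$, and a sequence $(E_j)$ that takes each of its values infinitely often. Choose inductively radii $r_j\to\infty$ with $r_j>R_{j-1}^++1$, and $N$-funnels $\Sigma_j$ for $V-E_j$ of size $R_j\ge jr_j$. Using cut-off functions, we find a Lipschitz function $W$ with $0\le W\le\eps$ that equals $W_{\Sigma_j}$ on $\{r_j\le|x|\le R_j^+\}$ for every $j$.

Let $E\in I$ and $\|V'-V-W\|_\infty\le\delta/3$. Then $U'=V'-E$ belongs to $\cU$. Pass to a subsequence on which $E_j$ is constant and $|E_j-E|\le\delta/3$. Proposition \ref{main} applies with $U=V-E_j$, and Lemma \ref{invariant} gives $\dim\cC(V',E)\le4N/3$.
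\end{proof}

In particular, for fixed $E$, the potentials with a finite dimensional cone contain an open dense subset of $\{V:\lambda(V)>E\}$. To treat all energies at once, put
\[
I_n(V)=[-n,\lambda(V)-1/n].
\]

\begin{corollary}\label{genericfinite}
Let $\mathcal B$ be a closed subspace of $L^\infty(X)$ that contains the bounded Lipschitz functions. For all $V$ in a dense $G_\delta$ subset of $\mathcal B$,
\[
\dim\cC(V,E)<\infty\qquad\text{for every }E\in\R.
\]
\end{corollary}

\begin{proof}
Let $\mathcal O_n$ be the interior of the set of $V$ for which the dimension is bounded on $I_n(V)$. Given $V$, apply Theorem \ref{finite} with $I=I_{2n}(V)$ and $\eps<1/(4n)$. (If $I$ is empty, then $V\in\mathcal O_n$.) As $\lambda$ is $1$-Lipschitz, $I_n(V')\subset I$ for $V'$ near $V+W$. So $V+W\in\mathcal O_n$, and $\mathcal O_n$ is dense. This takes care of $E<\lambda(V)$. For $E>\lambda(V)$ the cone is $\{0\}$, by (H) and \cite[Corollary 2.4]{LSV}.

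For $E=\lambda(V)$, consider the open set $\mathcal O_0$ of those $V$ with $\lambda(V)<\inf\sigma_{\rm ess}(H+V)$. It is dense. Indeed, let $0\le\psi\le1$ be Lipschitz, compactly supported and equal to $1$ on a large ball. Subtracting $\eps\psi$ from $V$ lowers $\lambda(V)$. It does not change the essential spectrum, since $\psi e^{-tH}$ is Hilbert--Schmidt by (G).

For $V\in\mathcal O_0$, the eigenvalue $\lambda(V)$ is simple, with an eigenfunction $\varphi>0$. Let $U=V-\lambda(V)$, $u\in\cI(U)$ and $f=u\wedge A\varphi$ with $A>0$. Then $f\in L^2$, $S^U_tf\le f$ and $\int\varphi S^U_tf\,dm=\int\varphi f\,dm$. So $S^U_tf=f$, and $f$ is a multiple of $\varphi$. As $A$ is arbitrary, so is $u$. The set $\bigcap_{n\ge0}\mathcal O_n$ has the required properties.
\end{proof}

\section{Generic uniqueness for almost periodic and decaying potentials}

In this section and the next, $X=\R^d$ with $d\ge2$, $H=-\Delta$ and $o=0$. By the Allegretto--Piepenbrink theorem, $\cC(V,E)\ne\{0\}$ for $E\le\lambda(V)$.

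We call $U\in L^\infty$ \emph{almost periodic} if, for every $\eta>0$, the set of $\tau$ with $\|U(\cdot+\tau)-U\|_\infty\le\eta$ is relatively dense. This includes all bounded periodic functions. A \emph{random potential} is a uniformly bounded, measurable, stationary and ergodic random field on $\R^d$.

\begin{lemma}\label{onefunnel}
Fix $\delta$ and $T$. An almost periodic $U\in\cU$ has $1$-funnels of arbitrarily large size. The same holds almost surely for a random potential with values in $\cU$.
\end{lemma}

\begin{proof}
We first find a positively homogeneous, subadditive function $\alpha$ such that
\begin{equation}\label{shape}
F(x)=\alpha(x)+o(|x|),\qquad D(Rp,Rp')\le R\,\alpha(p'-p)+o(R).
\end{equation}
The second relation is needed only for finitely many given pairs $p,p'$, and along some sequence $R\to\infty$. By \eqref{D}, such an $\alpha$ is Lipschitz and satisfies $\alpha(x)\ge c|x|$.

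In the almost periodic case let $\bar D(x)=\sup_zD(z,z+x)$. This function is subadditive, so $\alpha(x)=\lim_{t\to\infty}\bar D(tx)/t$ exists. By \eqref{D}, $\bar D(x)=\alpha(x)+o(|x|)$. If $\|U(\cdot+\tau)-U\|_\infty\le\eta\gamma/2$, then
\[
\ell(x+\tau,y+\tau)\le\ell(x,y)+\eta\gamma T/2\le(1+\eta)\ell(x,y).
\]
Such $\tau$ are relatively dense, so $F\le\bar D\le(1+\eta)F+C_\eta$. As $\eta$ is arbitrary, \eqref{shape} follows.

In the random case, $D(x,y)$ is measurable, being upper semicontinuous under weak$^*$ convergence of $U$. Kingman's theorem in countably many directions, together with \eqref{D}, gives the first relation almost surely. The limit $\alpha$ is translation invariant, hence deterministic, and it is subadditive by taking expectations. By stationarity, $D(Rp,Rp')/R\to\alpha(p'-p)$ in probability, and so almost surely along a subsequence.

Now we construct the funnel. Let $\eta>0$ be small compared with $\delta$. The set $S=\{\alpha=1\}$ is compact, and it is path connected because $d\ge2$. Fix $\omega_0\in S$ and a finite $\eta$-dense subset of $S$. Join $\omega_0$ to each point of this subset by a sequence $\omega_0,\dots,\omega_q$ in $S$ with $|\omega_{i+1}-\omega_i|\le\eta$, using the same $q$ for all of them. Put
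\[
t_i=2^{i+2}R,\qquad p_i=t_i\omega_i,\qquad R'=t_q.
\]
Take one optimal chain from $0$ to $p_0$. For each of the sequences, continue it through $p_1,\dots,p_q$, using pieces of cost at most $D(p_i,p_{i+1})+1$. Let $\Sigma$ be the set of all points of these chains.

By \eqref{shape}, $D(p_i,p_{i+1})\le(1+C\eta)t_i+o(R)$. So the cost up to $p_{i+1}$ is at most $F(p_{i+1})+C\eta t_i+o(R)$. Let $z$ lie on the piece from $p_i$ to $p_{i+1}$, and let $\beta(z)$ be the cost up to $z$. The triangle inequality gives
\[
t_i-o(R)\le F(p_i)\le\beta(z)\le F(z)+C\eta t_i+o(R).
\]
For small $\eta$ and large $R$ it follows that $F(z)\ge\frac34t_i>2R$ and $\beta(z)\le(1+\delta)F(z)$. This proves (F1), and (F3) with $N=1$. Finally, a point $x$ as in (F2) has $\alpha(x)=R'+o(R)$. It therefore lies within $\eta R'+o(R)$ of one of the endpoints $p_q$.
\end{proof}

\begin{theorem}\label{unique}
Let $V_0$ be almost periodic, or a realization of a random potential outside a fixed null set. Let $V=V_0+V_1$, where $V_1$ is bounded and tends to $0$ at infinity. Let $I\subset(-\infty,\lambda(V))$ be a compact interval and let $\eps\in(0,1]$. There are a Lipschitz function $W$ with $0\le W\le\eps$ and a number $\eps'>0$ such that
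\[
\dim\cC(V',E)=1\qquad\text{whenever }E\in I\text{ and }\|V'-V-W\|_\infty\le\eps'.
\]
\end{theorem}

\begin{proof}
The bottom of the spectrum of $-\Delta+V_0$ belongs to its essential spectrum, so $\lambda(V_0)\ge\lambda(V)$. Repeat the proof of Theorem \ref{finite}, with $M$ increased by $\|V_1\|_\infty$. Use the $1$-funnels for $V_0-E_j$ from Lemma \ref{onefunnel}, and take $r_j$ so large that $|V_1(x)|\le\delta/3$ for $|x|\ge r_j$. Proposition \ref{main} shows that the dimension is at most $4/3$. It is not zero, since $E<\lambda(V')$.

In the random case, we enlarge $I$ and decrease $\eps$ slightly, so that $M,\gamma,\delta,T,E_j$ can all be chosen rational. Then only countably many null sets occur.
\end{proof}

The function $W$ neither decays nor is almost periodic. Semicontinuity removes this restriction. Put
\[
\osc_n(V,E)=\sup\big\{|u(x)-u'(x)|:\ |x|\le n,\ u,u'\in\cC(V,E),\ u(0)=u'(0)=1\big\}.
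\]
Let $V_j\to V$ in $L^1_{\rm loc}$ with a uniform bound, and let $E_j\to E$. By Harnack's inequality and elliptic estimates, normalized positive solutions subconverge in $C^1_{\rm loc}$. Therefore
\begin{equation}\label{usc}
\limsup_{j\to\infty}\osc_n(V_j,E_j)\le\osc_n(V,E).
\end{equation}

\begin{corollary}\label{genericunique}
Let $\mathcal B$ be one of the following spaces, with the supremum metric:
\begin{itemize}
\item[(a)] $V_0+C_0(\R^d)$, with $V_0$ as in Theorem \ref{unique}, for example $V_0=0$;
\item[(b)] the continuous almost periodic functions;
\item[(c)] the uniform closure of the continuous functions that are $k\mathbb Z^d$-periodic for some $k\in\mathbb N$;
\item[(d)] $\{f\circ\iota:f\in C(\mathbb T^k)\}$, where $\iota:\R^d\to\mathbb T^k$ is an injective continuous homomorphism with dense range.
\end{itemize}
For all $V$ in a dense $G_\delta$ subset of $\mathcal B$, the equation $(-\Delta+V)u=Eu$ has exactly one positive solution, up to a factor, for every $E<\lambda(V)$.
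\end{corollary}

\begin{proof}
By \eqref{usc}, the set
\[
\mathcal G_n=\{V\in\mathcal B:\ \osc_n(V,E)<1/n\text{ for all }E\in I_n(V)\}
\]
is open. Given $V\in\mathcal B$ and $\eps<1/(4n)$, take $W$ from Theorem \ref{unique} with $I=I_{2n}(V)$. There are functions $W_j$ with $0\le W_j\le\eps$, $W_j=W$ on $B(0,j)$ and $V+W_j\in\mathcal B$. In (a) we cut $W$ off, in (b) and (c) we periodize the cut-off function, and in (d) we use Tietze's theorem.

We have $I_n(V+W_j)\subset I$, and $\osc_n(V+W,\cdot)=0$ on $I$. So \eqref{usc} gives $V+W_j\in\mathcal G_n$ for large $j$. Thus $\mathcal G_n$ is dense, and $\bigcap_n\mathcal G_n$ is the required set.
\end{proof}

In case (a) the conclusion extends to $E=\lambda(V)$, by the argument for $\mathcal O_0$ in Corollary \ref{genericfinite}.

\section{The critical rate of decay}

Let $v:[0,\infty)\to(0,\infty)$ be nonincreasing. Let $\mathcal V_v$ be the set of measurable $V$ with $0\le V(x)\le v(|x|)$. It is a complete metric space for convergence in $L^1_{\rm loc}$.

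\begin{theorem}\label{decay}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Suppose $\int_1^\infty\sqrt{v(r)}\,dr/r<\infty$. For all $V\in\mathcal V_v$, $\kappa>0$ and $|\omega|=1$ there is $u\in\cC(V,-\kappa^2)$ with
\[\log u(x)=\kappa\,\omega\cdot x+o(|x|).\]
In particular, $\dim\cC(V,E)=\infty$ for all $E<0$.
\item[(b)] Suppose $\int_1^\infty\sqrt{v(r)}\,dr/r=\infty$ and $r^{1/5}v(r)\to\infty$. For all $V$ in a dense $G_\delta$ subset of $\mathcal V_v$, we have $\dim\cC(V,E)=1$ for all $E<0$.
\end{itemize}
\end{theorem}

For $v(r)=(\log(2+r))^{-p}$, part (a) applies if $p>2$ and part (b) if $p\le2$.

In the proof, $\kappa$ ranges over a compact set $\mathcal K\subset(0,\infty)$, and constants may depend on $\mathcal K$, $d$ and $v(0)$. Let $u>0$ solve $\Delta u=(\kappa^2+V)u$ with $V\in\mathcal V_v$, and put $f=\log u$. Harnack's inequality gives
\begin{equation}\label{harnack}
|f(x)-f(y)|\le C(1+|x-y|).
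\end{equation}
Let $\varphi_k(r)$ be the mean of $e^{kr\omega_1}$ over the unit sphere. For $r\ge1$ and bounded $k>0$, we have $cr^{-d}e^{kr}\le\varphi_k(r)\le e^{kr}$.

\begin{lemma}\label{means}
Let $l\ge1$ and $0\le s\le v(0)$.
\begin{itemize}
\item[(a)] If $V\le s$ on $B(x,l)$, then $f(y)-f(x)\le(\kappa+Cs)l+C\log(2l)$ for all $y\in\partial B(x,l)$.
\item[(b)] If $V\ge s$ on $B(x,l)$, then $f(y)-f(x)\ge(\kappa+cs)l-C\log(2l)$ for some $y\in\partial B(x,l)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar u(r)$ be the mean of $u$ over $\partial B(x,r)$, and put $k=\sqrt{\kappa^2+s}$. The Wronskian of $\bar u$ and $\varphi_k$ shows that $\bar u/\varphi_k$ is nonincreasing on $[0,l]$ in case (a) and nondecreasing in case (b). This proves (b). For (a), note that $\bar u(l)\ge cl^{-d}u(y)$ by \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}{\rm(a)}]
Put $\vartheta(r)=rv(\sqrt r)+\sqrt r\log r$ for $r\ge2$. Then $\vartheta(r)=o(r)$, and the hypothesis implies
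\[
\tau(r):=\sum_{j\ge0}\Big(\frac{\vartheta(2^jr)}{2^jr}\Big)^{1/2}\to0\qquad(r\to\infty).
\]
For $x,y\in B(0,r)$, cut the segment from $x$ to $y$ into pieces of length $\sqrt r$ and a remainder. Use \eqref{harnack} for the remainder and for the boundedly many pieces that start in $B(0,2\sqrt r)$. Use Lemma \ref{means}(a) for the others. This gives
\begin{equation}\label{lip}
f(y)-f(x)\le\kappa|x-y|+C\vartheta(r).
\end{equation}

Let $V_n=V1_{B(0,n)}$, $h(x)=e^{\kappa\omega\cdot x}$ and
\[
u_n=h-(-\Delta+V_n+\kappa^2)^{-1}(V_nh).
\]
This solves the equation with potential $V_n$, and $0<u_n\le h$ by the maximum principle. Write $f=\log u_n$. The following estimates are uniform in $n$.

Let $x_0\in B(0,r)$, $A\ge1$ and $l_j=2^jAr$. Choose points $x_{j+1}=x_j+l_j\omega_j$ by Lemma \ref{means}(b) with $s=0$. Then $|x_j|\le l_j$, and by \eqref{lip}
\[
3\kappa l_j-C\log l_j\le f(x_{j+2})-f(x_j)\le\kappa l_j|\omega_j+2\omega_{j+1}|+C\vartheta(4l_j).
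\]
Since $|\omega_j+2\omega_{j+1}|^2=9-2|\omega_j-\omega_{j+1}|^2$, we obtain
\[
|\omega_j-\omega_{j+1}|^2\le C\vartheta(4l_j)/l_j.
\]
So $\omega_j$ converges. The limit is $\omega$, because $\kappa l_j-o(l_j)\le f(x_j)\le\kappa\,\omega\cdot x_j$. Hence $|\omega_0-\omega|\le C\tau(4Ar)$.

For any $x'\in B(0,r)$ we now get
\begin{align*}
f(x_0)-f(x')&\le\kappa|x_0-x'+Ar\omega_0|-\kappa Ar+C\vartheta(2Ar)\\
&\le\kappa\,\omega\cdot(x_0-x')+Cr\big(A^{-1}+\tau(4Ar)\big)+C\vartheta(2Ar).
\end{align*}
This inequality passes to a subsequential limit $u$ of $u_n/u_n(0)$, which lies in $\cC(V,-\kappa^2)$. Apply it to the pairs $(x,0)$ and $(0,x)$ with $r=|x|$, and let first $r$ and then $A$ tend to infinity. This gives the asymptotics. The solutions for different $\omega$ are linearly independent, since each one dominates the others along its own ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}{\rm(b)}]
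By \eqref{usc}, the set of $V\in\mathcal V_v$ with $\osc_n(V,\cdot)<1/n$ on $[-n,-1/n]$ is open. We must show that it is dense. Given a compactly supported $V_0\in\mathcal V_v$, it suffices to construct $V_R\in\mathcal V_v$ that equal $V_0$ on $B(0,R/100)$ and satisfy
\begin{equation}\label{goal}
\sup_{\kappa\in\mathcal K}\osc_n(V_R,-\kappa^2)\to0\qquad(R\to\infty).
\end{equation}

Fix a unit vector $\xi$ and a small $\beta\in(0,1)$. Put $\theta(s)=0$ for $s\le R$, and
\[
\theta(s)=\min\Big\{\pi,\ \beta\int_R^s\sqrt{v(t^2)}\,\frac{dt}t\Big\}\qquad(s\ge R).
\]
By hypothesis, $\theta(s)=\pi$ for large $s$. Let $\Sigma$ be the closed horn $\{x:\angle(x,\xi)\le\theta(|x|)\}$. For large $R$ define
\[
V_R(x)=V_0(x)+v(|x|)\,1_{\{|x|>R/100,\ \dist(x,\Sigma)>|x|^{2/3}\}}.
\]
Let $u\in\cC(V_R,-\kappa^2)$ with $u(0)=1$, and put $f=\log u$.

\emph{Step 1: growth along the horn.} Let $|y|=r\ge R/4$ and $\dist(y,\Sigma)\le2r^{2/3}$. Let $y'\in\Sigma$ be a point nearest to $y$. Join $0$ to $y'$ by the curve, in a plane containing $\xi$ and $y'$, whose angle with $\xi$ at radius $s$ is $\min\{\theta(s),\angle(y',\xi)\}$. This curve lies in $\Sigma$. Its length is at most
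\[
|y'|+\beta^2\int_0^{|y'|}v(t^2)\,dt\le r+2\beta^2rv(r)+Cr^{2/3}.
\]
Use \eqref{harnack} on the part of the curve inside $B(0,4r^{3/4})$, and between $y'$ and $y$. The potential $V_R$ vanishes within distance $\sqrt r$ of the rest of the curve. Lemma \ref{means}(a), applied to chords of length $\sqrt r$, gives
\begin{equation}\label{hornup}
f(y)\le\kappa r+C\beta^2rv(r)+Cr^{3/4}.
\end{equation}
On the axis the curve is straight, so $f(r\xi)\le\kappa r+Cr^{3/4}$.

\emph{Step 2: descent through the horn.} Let $|x_0|\le R^{4/5}$. Choose $x_j\in\partial B(x_{j-1},j)$ successively by Lemma \ref{means}(b), with $s=s_j:=\operatorname{ess\,inf}_{B(x_{j-1},j)}V_R$. Then
\begin{equation}\label{hornlow}
f(x_k)-f(x_0)\ge\kappa\sum_{j\le k}j+c\sum_{j\le k}js_j-Ck\log(2k).
\end{equation}
With \eqref{harnack} this yields $k^2\le C(1+|x_k-x_0|)$. Call $k$ \emph{anchored} if $|x_k|\ge R/4$ and $\dist(x_k,\Sigma)\le2|x_k|^{2/3}$. All large $k$ are anchored.

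Let $k$ be anchored and $r=|x_k|$, so that $k\le C\sqrt r$. Combine \eqref{hornup} and \eqref{hornlow} with $\sum_{j\le k}j\ge r-|x_0|$ and $|f(x_0)|\le CR^{4/5}$. For large $R$ we get
\[
\sum_{j\le k}js_j\le C\beta^2rv(r)+Cr^{4/5}\le2C\beta^2rv(r).
\]
Suppose $r\ge R$. The steps $j\le k$ with $r/4\le|x_{j-1}|\le r/2$ have total length at least $r/5$. If none of the indices $j-1$ were anchored, then $s_j\ge v(r)$ for all these steps. This is impossible if $\beta$ was chosen with $2C\beta^2<1/5$. So there is an anchored index whose point has modulus in $[r/4,r/2]$.

Iterating, we reach an anchored $k$ with $R/4\le r=|x_k|<R$. As $s\theta(s)\le C(s-R)^+$ for $s\le2R$, we have $x_k=r\xi+O(R^{2/3})$. The estimate on the axis and \eqref{hornlow} now give
\begin{equation}\label{focus}
f(x_0)\le\kappa r-\kappa|r\xi-x_0|+CR^{3/4}\le\kappa\,\xi\cdot x_0+CR^{3/4}\qquad(|x_0|\le R^{4/5}).
\end{equation}

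\emph{Step 3: the limit.} Let $R\to\infty$ along a sequence for which $\kappa_R\to\kappa$ and normalized solutions $u_R\in\cC(V_R,-\kappa_R^2)$ converge to some $u\in\cC(V_0,-\kappa^2)$. To prove \eqref{goal}, it suffices to show that $u$ is determined by $\kappa$.

The function $h_R=u_R+(-\Delta+\kappa_R^2)^{-1}(V_0u_R)$ solves $\Delta h_R=\kappa_R^2h_R$ in $B(0,R/100)$. Moreover, $0\le h_R-u_R\le C_{V_0}$. Put $t=R^{4/5}$ and let $d\omega$ be the normalized measure on the unit sphere. Separation of variables gives
\[
\int h_R(t\omega)\,d\omega=\varphi_{\kappa_R}(t)h_R(0),\qquad
\int h_R(t\omega)\,\omega\,d\omega=\kappa_R^{-2}\varphi_{\kappa_R}'(t)\nabla h_R(0).
\]
We have $h_R(0)\ge1$ and $R^{3/4}=o(t)$. So \eqref{focus} shows that the probability measures proportional to $h_R(t\omega)\,d\omega$ concentrate at $\xi$. As $\varphi'_{\kappa_R}(t)/\varphi_{\kappa_R}(t)\to\kappa$, the limit
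\[
h=u+(-\Delta+\kappa^2)^{-1}(V_0u)
\]
satisfies $\nabla h(0)=\kappa h(0)\xi$.

Now $h$ is a positive solution of $\Delta h=\kappa^2h$ in $\R^d$. By \cite{CL}, $h(x)=\int e^{\kappa\omega\cdot x}dP(\omega)$ for a finite positive measure $P$ on the unit sphere. The value of $\nabla h(0)$ forces $P$ to be concentrated at $\xi$. Finally, $u=h-(-\Delta+V_0+\kappa^2)^{-1}(V_0h)$ and $u(0)=1$. So $u$ is determined by $\kappa$.
\end{proof}

\section{Examples and applications}

\subsection*{Examples}
For $\nu=0$, conditions (G) and (H) follow from (D) and a uniform Poincar\'e inequality on balls of radius at most one, by Moser's iteration \cite{BM,Saloff,Sturm}. Thus Theorem \ref{finite} and Corollary \ref{genericfinite} apply to:
\begin{itemize}
\item uniformly elliptic operators on $\R^d$ with measurable coefficients;
\item complete noncompact manifolds of nonnegative Ricci curvature;
\item infinite normal coverings of closed manifolds with virtually nilpotent deck group;
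\item sub-Laplacians on simply connected nilpotent Lie groups;
\item Kirchhoff Laplacians on infinite doubling metric graphs of bounded degree whose edge lengths are bounded below.
\end{itemize}
They also apply to $-\Delta+\nu$ on $\R^d$, $d\ge3$, when $|\nu|$ is a Kato class measure \cite{Hansen,KS}. This covers the singular interactions on regular hypersurfaces considered in \cite{LSV}.

\subsection*{The role of the assumptions}
Doubling cannot be omitted. On a Cartan--Hadamard manifold of pinched negative curvature, the minimal Martin boundary is the sphere at infinity for every bounded $V$ and every $E<\lambda(V)$ \cite{Ancona87}.

Nor can doubling be replaced by polynomial volume growth. Attach half-lines to a half-line along a sparse sequence of points. For bounded $V$ and $E<\lambda(V)$, let the pole of the normalized Green function tend to infinity along one of the attached half-lines. The limit is a positive solution that is square integrable off this half-line, but not on it. So the cone is always infinite dimensional.

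On $\R$ the cone below the spectrum has dimension two. This is why Sections 4 and 5 require $d\ge2$.

\subsection*{Applications}
Let $V$ be one of the generic potentials of Corollary \ref{genericunique}. For $E<\lambda(V)$, let $\Phi_E$ be the positive solution with $\Phi_E(0)=1$, and let $G_E$ be the Green function. Every subsequential limit of the normalized Green functions is a positive solution. Therefore
\[
\lim_{|y|\to\infty}\frac{G_E(x,y)}{G_E(0,y)}=\Phi_E(x),
\]
and the Martin boundary is a single point. For $V=0$ the limit is $e^{\kappa\omega\cdot x}$ with $E=-\kappa^2$, and it depends on the direction $\omega$ of $y$. An arbitrarily small potential that vanishes at infinity removes this dependence at all negative energies simultaneously.

By the ground state transformation \cite[Theorem 2.3]{LSV}, the operator $-\Delta+V-E$ is unitarily equivalent to
\[
-\Delta-2\nabla\log\Phi_E\cdot\nabla\qquad\text{in }L^2(\R^d,\Phi_E^2\,dx).
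\]
This diffusion operator has bounded drift, and the bottom of its spectrum is $\lambda(V)-E>0$. Nevertheless, all of its positive harmonic functions are constant.

\end{document}
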